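\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue, urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\act}{\curvearrowright}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fS}{\mathbf S}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrM}{\mathscr M}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline\otimes}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Rot}{Rot}

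\begin{document}

\title[Gauge theory and a Cameron--Martin formula]{Heat-kernel states of gauge theories and a Cameron--Martin formula on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier and Stottmeister built a 1+1-dimensional gauge theory from a compact group and a family of states indexed by the dyadic rationals. For the circle group and heat-kernel states, they proved that the field algebra is a hyperfinite type III factor if the inverse temperatures are $p$-summable for some $p<1/2$.
We give a short proof based on one identity, obtained by completing a square. It only needs summability, which is optimal, and it shows that the type is III$_1$. This answers two questions of these authors. Their theorems on a single measure and on dyadic rotations are reproved along the way.
\end{abstract}

\maketitle

\section*{Introduction}

Jones showed that a rule for splitting one lattice site into two produces a limit object on which Thompson's groups act \cite{Jones}. Brothier and Stottmeister applied this idea to lattice gauge theory on the circle \cite{BS,BS2}. From a compact group $G$ they obtain a C*-algebra $\scrM_0$ of time-zero fields. It carries an action of the gauge group $G^\D$, where $\D$ is the set of dyadic rationals in $[0,1)$, and a Jones action of Thompson's group $V$. A family $(m_d)_{d\in\D}$ of strictly positive probability measures on the dual $\wh G$ defines a state $\varpi$, and the GNS construction yields a von Neumann algebra $\scrM$.

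The purpose of this article is to give a simpler proof of their description of $\scrM$. Throughout, $G$ is a nontrivial compact abelian group with countable dual. We keep the lettering of the three theorems of \cite{BS}. The first concerns a constant family of measures.

\begin{letterthm}\label{theo:A}
If $m_d=m$ for all $d\in\D$, then $\scrM$ is semifinite, and the actions of the gauge group and of $V$ extend to state-preserving actions on $(\scrM,\varpi)$.
If moreover $\wh G$ is torsion free, then $\scrM$ is of type I$_\infty$, its center is diffuse and $\varpi$ is not faithful.
If instead $\wh G$ is finite and $m$ is uniform, then $\scrM$ is the hyperfinite II$_1$ factor and $\varpi$ is its trace.
\end{letterthm}

The main theorem concerns the circle group $G=\fS$, with dual $\Z$, and the heat-kernel states. These are given by a map $\beta:\D\to\R_{>0}$ through
\begin{equation}\label{equa:heat}\tag{$*$}
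m_d(n)=\frac{e^{-\beta(d)n^2/2}}{\sum_{k\in\Z}e^{-\beta(d)k^2/2}},\qquad n\in\Z.
\end{equation}

\begin{letterthm}\label{theo:B}
Let $G=\fS$, let $m_d$ be given by \eqref{equa:heat}, and assume that $\sum_{d\in\D}\beta(d)<\infty$. Then $\scrM$ is a hyperfinite factor of type III$_1$ and $\varpi$ is a faithful normal state on it. The gauge group acts on $\scrM$ and preserves $\varpi$.
\end{letterthm}

In \cite{BS} the hypothesis is $\sum_d\beta(d)^p<\infty$ for some $0<p<1/2$, which implies summability, and the conclusion is type III. Whether summability suffices, and which type III$_\lambda$ occurs, are both left open there. Summability is also necessary for $\varpi$ to be faithful, see Remark \ref{rem:sharp}.

\begin{letterthm}\label{theo:C}
Assume that $m_d$ depends only on the length of the largest standard dyadic interval starting at $d$. Then the Jones action of the group $\Rot<V$ of dyadic rotations extends to $\scrM$.
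\end{letterthm}

Let us explain the proof of Theorem \ref{theo:B}. The algebra $\scrM$ is the crossed product of $(\Z^\D,\mu)$, $\mu=\ot_d m_d$, by the group of integer-valued dyadic step functions acting by translation. The argument of \cite{BS}, the only earlier one that we know, treats this action in three steps. Nonsingularity comes from Kakutani's dichotomy and the inversion formula for theta functions. Ergodicity comes from tail estimates, where $p<1/2$ is needed, and from a comparison with an infinite tensor product of type I factors. The type comes from a semifiniteness criterion for that tensor product and from asymptotics of theta functions at complex arguments.

We use none of these tools. Translating a discrete Gaussian by an \emph{integer} leaves its normalizing constant unchanged, so this constant never has to be estimated. The densities $\varphi_g=dg_*\mu/d\mu$ then satisfy the exact identity
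$$\int\varphi_g\varphi_h\,d\mu=\exp\Big(\sum_{d\in\D}\beta(d)g(d)h(d)\Big).$$
It gives nonsingularity and the $L^2$-continuity of $g\mapsto\varphi_g$ at once. Ergodicity and the type are then read off on cylinders.

Several ideas are borrowed. The passage to a crossed product and the approximation of a one-site translation by step functions are due to \cite{BS}. For Gaussian measures on real vector spaces, the identity above is the classical formula for the inner product of two Cameron--Martin densities, or exponential vectors \cite{CM,Guichardet}. In that setting translations by Cameron--Martin vectors are known to be of type III$_1$, by Danilenko and Lema\'nczyk \cite[Theorem 3.7]{DL} and by Marrakchi and Vaes \cite[Theorem 3.1]{MV}; these results do not cover measures on $\Z^\D$. Testing the ratio set on cylinders is a standard technique, see for instance \cite{CHP}. No statement from any of these works is used in our proofs.

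Section \ref{sec:prelim} fixes notation and lists the general facts on crossed products that we need. Section \ref{sec:model} recalls the model and identifies $\scrM$ with a crossed product, for all families of measures at once. Section \ref{sec:type} contains the proofs of the three theorems in independent subsections.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic partitions and Thompson's group}
A standard dyadic interval (s.d.i.) is an interval $[j2^{-n},(j+1)2^{-n})\subset[0,1)$ with $j,n$ nonnegative integers. A standard dyadic partition (s.d.p.) $t$ is a partition of $[0,1)$ into finitely many s.d.i., and $\D(t)$ is the set of their left endpoints. These partitions are directed by refinement, and every refinement is obtained by successively halving intervals.

Thompson's group $V$ consists of the bijections of $[0,1)$ that send the intervals of one s.d.p.\ onto those of another by increasing affine maps. It acts on $\D$, hence on functions on $\D$ by $(vx)(d)=x(v^{-1}d)$. The subgroup $\Rot$ consists of the maps $x\mapsto x+j2^{-n}\bmod 1$.

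We write $\wh G$ additively and put $X:=\wh G^\D$. Let $\La<X$ be the countable subgroup of \emph{step functions}, meaning functions that are constant on each interval of some s.d.p. (This group is called $\wh G_{fr}$ in \cite{BS}.) It is preserved by $V$, and it acts freely on $X$ by translation. For a measure $\mu$ on $X$ and $g\in X$ we set $g_*\mu(A):=\mu(A-g)$. A \emph{cylinder with base $E$}, where $E\subset\D$ is finite, is a set $\{x\in X:x|_E=c\}$ with $c\in\wh G^E$.

\subsection{Crossed products}
Let $\nu$ be a $\sigma$-finite measure on $X$ for which $\La\act X$ is nonsingular. The crossed product $\scrB=L^\infty(X,\nu)\rtimes\La$ is generated by $L^\infty(X,\nu)$ and unitaries $u_g$ with $u_gau_g^*=a(\cdot-g)$. It has a faithful normal conditional expectation $\bE$ onto $L^\infty(X,\nu)$, given by $\bE(\sum_ga_gu_g)=a_0$. The following facts hold for every free nonsingular action of a countable abelian group on a standard measure space, see \cite[Chapter XIII]{Takesaki} and \cite{Connes73,Connes76}.
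\begin{enumerate}
\item[(F1)] If $\nu$ is invariant, then $\nu\circ\bE$ is a faithful normal semifinite trace.
\item[(F2)] If the action is ergodic, then $\scrB$ is a hyperfinite factor.
\item[(F3)] This factor is of type III$_1$ if the ratio set of the action contains $\R_{>0}$. This means that whenever $\nu(A)>0$ and $0<a<b<\infty$, there is $g\in\La$ with
$$\nu\Big(A\cap(A+g)\cap\Big\{a<\frac{dg_*\nu}{d\nu}<b\Big\}\Big)>0.$$
\end{enumerate}

\section{Gauge theory: the field algebra as a crossed product}\label{sec:model}

\subsection{The C*-algebra, its state and its symmetries}
We first recall the definitions of \cite{BS}. Let $M\subset B(L^2(G))$ be the C*-algebra generated by the multiplication operators by continuous functions and by the translations $\lambda_s$, $s\in G$. Define
$$R:M\to M\ot M,\quad R(y)=w(y\ot1)w^*,\quad\text{where } w\xi(s,s')=\xi(ss',s').$$
For a s.d.p.\ $t$, let $M_t$ be the minimal tensor product of copies of $M$ indexed by the intervals of $t$, or equivalently by $\D(t)$. When an interval is halved, we apply $R$ to the corresponding tensor factor. The inductive limit of the $M_t$ is $\scrM_0$.

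The characters form an orthonormal basis $(e_\chi)_{\chi\in\wh G}$ of $L^2(G)$. Put $\omega_d(y)=\sum_\chi m_d(\chi)\langle ye_\chi,e_\chi\rangle$. The state $\varpi$ is defined by $\varpi|_{M_t}=\ot_{d\in\D(t)}\omega_d$; the compatibility of these states is checked below. We write $\scrM=\pi_\varpi(\scrM_0)''$ and keep the notation $\varpi$ for the normal state given by the GNS vector.

There are two groups of symmetries. If $v\in V$ maps the intervals of $t$ affinely onto those of $t'$, the Jones action $\alpha_v:M_t\to M_{t'}$ moves the tensor factor of $I$ to that of $vI$. If $\D(t)=\{d_1<\dots<d_n\}$ and $d_{n+1}:=d_1$, a gauge transformation $s\in G^\D$ acts on $M_t\subset B(L^2(G^n))$ by the automorphism $\gamma_s$ of conjugation with the translation by $(s(d_j)s(d_{j+1})^{-1})_{j}\in G^n$.

\smallskip
We now rewrite all this in the basis of characters. Multiplication by $k\in\wh G$ is the shift $u_k:e_\chi\mapsto e_{\chi+k}$, and $\lambda_s$ is the diagonal operator $e_\chi\mapsto\overline{\chi(s)}e_\chi$. The definition of $w$ gives
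\begin{equation}\label{equa:R}
R(\lambda_s)=\lambda_s\ot1,\qquad R(u_k)=u_k\ot u_k.
\end{equation}
Call \emph{trigonometric polynomial} a linear combination of finite products of the functions $x\mapsto x(d)(s)$ on $X$, where $d\in\D$ and $s\in G$. Then $M_t$, acting on $\ell^2(\wh G^{\D(t)})$, is the norm closure of the $*$-algebra $\cA_t$ of finite sums $\sum_ga_gu_g$. Here $g\in\wh G^{\D(t)}$, and the diagonal operator $a_g$ is a trigonometric polynomial in the coordinates $\D(t)$. The $a_g$ are uniquely determined by the matrix coefficients of the sum.

View $g\in\wh G^{\D(t)}$ as a step function, constant on the intervals of $t$. Then \eqref{equa:R} says that refining $t$ changes neither the function $a_g$ on $X$ nor the step function $g$. Hence the dense $*$-subalgebra $\cA:=\bigcup_t\cA_t$ of $\scrM_0$ is the algebraic crossed product of the trigonometric polynomials by $\La$. With $\mu:=\ot_{d\in\D}m_d$, the definitions become
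\begin{equation}\label{equa:formulas}
\begin{gathered}
\varpi\Big(\sum_ga_gu_g\Big)=\int_Xa_0\,d\mu,\\
\alpha_v(au_g)=a(v^{-1}\cdot)\,u_{vg},\qquad \gamma_s(au_g)=c_s(g)\,au_g,
\end{gathered}
\end{equation}
where $c_s(g)=\prod_jg(d_j)\big(s(d_j)^{-1}s(d_{j+1})\big)$ is a scalar and $c_s(0)=1$. The first formula does not involve $t$, which proves the compatibility of the states.

\begin{lemma}\label{lem:sym}
The gauge action extends to a state-preserving action on $(\scrM,\varpi)$. So does the Jones action of $V$ if $m_d$ does not depend on $d$.
\end{lemma}

\begin{proof}
By \eqref{equa:formulas} these automorphisms preserve $\varpi$. They are thus unitarily implemented in the GNS representation.
\end{proof}

\subsection{The GNS completion}

\begin{proposition}\label{prop:CP}
Let $\nu$ be a $\sigma$-finite measure on $X$ with the same null sets as $\sum_{g\in\La}g_*\mu$. The natural map $\cA\to\scrB:=L^\infty(X,\nu)\rtimes\La$ induces an isomorphism $(\scrM,\varpi)\simeq(\scrB,\mu\circ\bE)$.
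\end{proposition}

\begin{proof}
The action is nonsingular for $\nu$, and $\psi:=\mu\circ\bE$ is a normal state because $\mu\ll\nu$. The trigonometric polynomials form a unital $*$-algebra that generates the Borel $\sigma$-algebra of $X$, so the image of $\cA$ is $\sigma$-weakly dense in $\scrB$. By \eqref{equa:formulas}, $\psi$ restricts to $\varpi$ on $\cA$. Uniqueness of the GNS construction therefore identifies $\pi_\psi(\scrB)$ with $\scrM$. Finally, if $\pi_\psi(y)=0$, then
$$\int_X\bE(y^*y)\,d(g_*\mu)=\psi(u_g^*y^*yu_g)=0\quad\text{for all }g\in\La.$$
Hence $\bE(y^*y)=0$ $\nu$-almost everywhere, and $y=0$.
\end{proof}

\section{Gauge theory: the type of the field algebra}\label{sec:type}

\subsection{The case of a single measure}

\begin{proof}[Proof of Theorem \ref{theo:A}]
The claims on the two actions are Lemma \ref{lem:sym}.
Let $N:=\{k\in\wh G:k_*m=m\}$. This subgroup is finite, since $m$ is constant and positive on it. Let $\La_0<\La$ be the subgroup of $N$-valued step functions. Its elements preserve $\mu$.

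A step function $g\notin\La_0$ takes some value $k\notin N$ on an infinite set $S\subset\D$. Choose $\chi$ with $m(\chi-k)\neq m(\chi)$, and enumerate $S$. By the strong law of large numbers, the frequency of $\chi$ in $(x(d))_{d\in S}$ is $m(\chi)$ for $\mu$-almost every $x$, and is $m(\chi-k)$ for $g_*\mu$-almost every $x$. So the countably many measures $g_*\mu$, $g\in\La/\La_0$, are mutually singular. Their sum $\nu$ is therefore $\sigma$-finite, and it is $\La$-invariant. By Proposition \ref{prop:CP} and (F1), $\scrM$ is semifinite.

If $\wh G$ is torsion free, then $N$ and $\La_0$ are trivial. By mutual singularity, $(z,g)\mapsto z+g$ is an isomorphism of measure spaces from $(X\times\La,\mu\ot\text{counting})$ onto $(X,\nu)$. In these coordinates $\La$ only translates the second variable. Thus
$$(\scrM,\varpi)\simeq\big(L^\infty(X,\mu)\ovt B(\ell^2(\La)),\ \mu\ot\langle\,\cdot\,\delta_0,\delta_0\rangle\big).$$
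This state is not faithful, $\La$ is infinite, and $\mu$ has no atoms because $\max m<1$.

If $\wh G$ is finite and $m$ is uniform, each $M_t$ is a full matrix algebra on which $\varpi$ is the normalized trace. So $\scrM_0$ is an infinite-dimensional UHF algebra with its trace, and $\scrM$ is the hyperfinite II$_1$ factor.
\end{proof}

\begin{remark}
For arbitrary $N$, choose a section $\sigma:\wh G/N\to\wh G$ with $\sigma(0)=0$ and apply it pointwise to step functions. As above, $(z,\bar g)\mapsto z+\sigma(\bar g)$ identifies $(X\times\La/\La_0,\mu\ot\text{counting})$ with $(X,\nu)$, and it commutes with $V$. The action of $\La$ becomes $h\cdot(z,\bar g)=(z+h+\sigma(\bar g)-\sigma(\bar h+\bar g),\bar h+\bar g)$. This is the explicit model for $\scrM$ given in \cite{BS}.
\end{remark}

\subsection{The case of the circle group with heat-kernel states}\label{sec:heat}
In this subsection $X=\Z^\D$, the measures $m_d$ are given by \eqref{equa:heat}, and $\beta$ is summable. We put
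$$\langle g,h\rangle:=\sum_{d\in\D}\beta(d)g(d)h(d),\qquad H:=\{g\in\Z^\D:\|g\|^2:=\langle g,g\rangle<\infty\}.$$
Step functions are bounded, so $\La\subset H$.

\begin{lemma}\label{lem:CM}
For every $g\in H$ we have $g_*\mu=\varphi_g\mu$ with $\varphi_g\in L^2(X,\mu)$, and
\begin{equation}\label{equa:CM}
\int_X\varphi_g\varphi_h\,d\mu=e^{\langle g,h\rangle},\qquad g,h\in H.
\end{equation}
In particular, $g\mapsto\varphi_g$ is continuous from $(H,\|\cdot\|)$ to $L^2(X,\mu)$.
\end{lemma}

\begin{proof}
If $g$ has finite support, the density is
\begin{equation}\label{equa:density}
\varphi_g(x)=\prod_{d}\frac{m_d(x(d)-g(d))}{m_d(x(d))}=e^{\langle g,x\rangle-\|g\|^2/2}.
\end{equation}
For finitely supported $g,h$ we get $\varphi_g\varphi_h=e^{\langle g,h\rangle}\varphi_{g+h}$. Since $\varphi_{g+h}$ is a probability density, \eqref{equa:CM} follows, and with it
\begin{equation}\label{equa:dist}
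\|\varphi_g-\varphi_h\|_2^2=e^{\|g\|^2}-2e^{\langle g,h\rangle}+e^{\|h\|^2}.
\end{equation}
For general $g\in H$, let $g_n$ be its truncations to an increasing sequence of finite sets exhausting $\D$. By \eqref{equa:dist}, the sequence $(\varphi_{g_n})$ is Cauchy in $L^2$. Call its limit $\varphi_g$. For a cylinder $C$ we have $C-g_n=C-g$ for large $n$, so $\int_C\varphi_g\,d\mu=\mu(C-g)$. Hence $g_*\mu=\varphi_g\mu$. Both \eqref{equa:CM} and \eqref{equa:dist} pass to the limit.
\end{proof}

In particular, $\La\act(X,\mu)$ is nonsingular.

\begin{lemma}\label{lem:approx}
Let $h\in\Z^\D$ be finitely supported and let $E\subset\D$ be finite. There are $g_n\in\La$ such that $g_n=h$ on $E$ and $\varphi_{g_n}\to\varphi_h$ in $L^2(X,\mu)$.
\end{lemma}

\begin{proof}
For large $n$ take $g_n=\sum_dh(d)1_{[d,d+2^{-n})}$. These step functions are uniformly bounded, and at each point of $\D$ they are eventually equal to $h$. As $\beta$ is summable, $\|g_n-h\|\to0$ by dominated convergence. Apply Lemma \ref{lem:CM}.
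\end{proof}

\begin{proposition}\label{prop:ergodic}
The action $\La\act(X,\mu)$ is ergodic.
\end{proposition}

\begin{proof}
Let $f\in L^\infty(X,\mu)$ be invariant. Any two cylinders with the same base $E$ can be written as $C$ and $C+h$, with $h$ supported in $E$. Take $g_n$ as in Lemma \ref{lem:approx}. Since $C+g_n=C+h$ and $f$ is invariant,
$$\int_Cf\,d\mu=\int_{C+h}f\varphi_{g_n}\,d\mu\longrightarrow\int_{C+h}f\varphi_h\,d\mu=\frac{\mu(C)}{\mu(C+h)}\int_{C+h}f\,d\mu,$$
where the last equality holds because $\varphi_h$ is constant on $C+h$. So $f$ has the same average on all cylinders with base $E$, and this average must be $\int_Xf\,d\mu$. As $E$ is arbitrary, $f$ is constant.
\end{proof}

\begin{proposition}\label{prop:ratio}
Let $\mu(A)>0$ and $J=(a,b)$ with $0<a<b<\infty$. There is $g\in\La$ such that $A\cap(A+g)\cap\{\varphi_g\in J\}$ has positive measure.
\end{proposition}

\begin{proof}
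Let $Y$ be a standard normal variable and fix $p$ with $0<p<\mathbb P(e^{Y-1/2}\in J)$. By martingale convergence there is a cylinder $C$, with base $E$ say, such that
\begin{equation}\label{equa:dense}
(1+a^{-1})\,\mu(C\setminus A)<p\,\mu(C).
\end{equation}

For $d\notin E$ let $h=k\delta_d$, where $k=\lceil\beta(d)^{-1/2}\rceil$. By \eqref{equa:density},
$$\varphi_h(x)=\exp\big(\tau\sqrt{\beta(d)}\,x(d)-\tau^2/2\big),\qquad\tau=k\sqrt{\beta(d)}.$$
Let $d$ leave every finite set, so that $\beta(d)\to0$. Then $\tau\to1$. Moreover $\sqrt{\beta(d)}\,x(d)$ converges in law to $Y$, as one sees from Riemann sums of mesh $\sqrt{\beta(d)}$ for the function $e^{-y^2/2}$. We can thus fix $d\notin E$ with $\mu(\varphi_h\in J)>p$. Since $\varphi_h$ is independent of $C$, we have $\mu(C\cap\{\varphi_h\in J\})>p\mu(C)$. As $J$ is open, Lemma \ref{lem:approx} provides $g\in\La$ vanishing on $E$ such that
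$$B:=C\cap\{\varphi_g\in J\}\quad\text{satisfies}\quad\mu(B)>p\,\mu(C).$$

It remains to see that $B$ is not covered by $B\setminus A$ and $B':=B\setminus(A+g)$, up to a null set. The first set lies in $C\setminus A$. Since $C-g=C$, we also have $B'-g\subset C\setminus A$, so that
$$a\,\mu(B')\leq\int_{B'}\varphi_g\,d\mu=\mu(B'-g)\leq\mu(C\setminus A).$$
By \eqref{equa:dense}, the two sets together have measure less than $p\mu(C)<\mu(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:B}]
By Lemma \ref{lem:CM} we may take $\nu=\mu$ in Proposition \ref{prop:CP}. So $\scrM\simeq L^\infty(X,\mu)\rtimes\La$, and $\varpi=\mu\circ\bE$ is faithful and normal. By Proposition \ref{prop:ergodic} and (F2), $\scrM$ is a hyperfinite factor. By Proposition \ref{prop:ratio} and (F3), it is of type III$_1$. The gauge action is given by Lemma \ref{lem:sym}.
\end{proof}

\begin{remark}\label{rem:sharp}
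The hypothesis of Theorem \ref{theo:B} cannot be weakened. If $\varpi$ is faithful, Proposition \ref{prop:CP} forces $g_*\mu\ll\mu$ for all $g\in\La$. It is shown in \cite{BS} that this implies summability, and \eqref{equa:density}, which holds for every $\beta$, gives a quick proof. For finite $E$ put $S(x)=\langle1_E,x\rangle$ and $\theta=\sum_{d\in E}\beta(d)$. Then $\int e^{\pm S}d\mu=e^{\theta/2}$. For the constant function $g=2$, Markov's inequality gives
$$\mu(S>\theta)\leq e^{-\theta/2},\qquad g_*\mu(S\leq\theta)=\mu(S\leq-\theta)\leq e^{-\theta/2}.$$
If $\theta$ can be made arbitrarily large, this rules out $g_*\mu\ll\mu$.
\end{remark}

\subsection{Dyadic rotations}

\begin{proof}[Proof of Theorem \ref{theo:C}]
The largest s.d.i.\ starting at $d$ has length $1/q$, where $q$ is the denominator of $d$ in lowest terms. A rotation $r$ by $j2^{-n}$ preserves every denominator larger than $2^n$. Hence the product measures $r_*\mu$ and $\mu$ differ in finitely many factors. All factors are strictly positive, so $r_*\mu$ is equivalent to $\mu$.

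Since $r_*(g_*\mu)=(rg)_*(r_*\mu)$ for $g\in\La$, the rotation preserves the measure class $\nu$ of Proposition \ref{prop:CP}. It also normalizes the action of $\La$. Therefore $au_g\mapsto a(r^{-1}\cdot)u_{rg}$ defines an automorphism of $L^\infty(X,\nu)\rtimes\La\simeq\scrM$, which extends $\alpha_r$ by \eqref{equa:formulas}.
\end{proof}

\end{document}
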